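\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{de}[thm]{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lin}{\operatorname{lin}}

\title[Spectrally reasonable measures]{A short characterization of spectrally reasonable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A measure on a locally compact Abelian group $G$ is spectrally reasonable if adding it to a measure with a natural spectrum always leaves the spectrum natural. Ohrysko and Wojciechowski determined these measures on the circle and on groups with connected dual. We prove both results by one short argument, which uses only the Wiener--Pitt theorem and basic harmonic analysis and Gelfand theory. The argument works for every non-discrete $G$ and so proves their conjecture: the spectrally reasonable measures form the space $M_{00}(G)\oplus\lin(\delta_0)$ if $G$ is compact, and $\lin(\delta_0)$ otherwise.
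\end{abstract}
\maketitle

\section{Introduction}
We begin with notation; the harmonic analysis we need is in \cite{r}. Throughout, $G$ is a \emph{non-discrete} locally compact Abelian group, so its dual $\widehat G$ is infinite. The convolution algebra of complex regular Borel measures on $G$ is $M(G)$, its unit is $\delta_0$, and its Gelfand space is $\triangle(M(G))$. The spectrum of $\mu\in M(G)$ is $\sigma(\mu)=\{\varphi(\mu):\varphi\in\triangle(M(G))\}$. We identify $\gamma\in\widehat G$ with the functional $\mu\mapsto\widehat\mu(\gamma)=\int\overline\gamma\,d\mu$. The symbol $\widehat\mu$ always stands for a function on $\widehat G$, and $\widetilde\mu$ is the measure whose transform is the complex conjugate of $\widehat\mu$. We write $M_d(G)$ for the closed subalgebra of discrete measures and $M_0(G)$ for the set of $\mu$ such that $\widehat\mu$ vanishes at infinity. Finally,
\[
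M_{00}(G):=\{\mu\in M(G):\varphi(\mu)=0\text{ for every }\varphi\in\triangle(M(G))\setminus\widehat G\}.
\]
The first of the next two notions comes from M. Zafran \cite{Zafran}, the second from P. Ohrysko and M. Wojciechowski \cite{ow}.
\begin{de}
The classes of measures with a natural spectrum and of spectrally reasonable measures are, respectively,
\begin{align*}
\mathcal N(G)&:=\{\mu\in M(G):\sigma(\mu)=\overline{\widehat\mu(\widehat G)}\},\\
\mathcal S(G)&:=\{\mu\in M(G):\mu+\mathcal N(G)\subset\mathcal N(G)\}.
\end{align*}
\end{de}
The inclusion $\overline{\widehat\mu(\widehat G)}\subset\sigma(\mu)$ holds for every measure. The class $\mathcal N(G)$ contains $0$ and is preserved by scalar multiplication and by adding $\delta_0$. Hence $\mathcal S(G)$ is a linear space and $\delta_0\in\mathcal S(G)\subset\mathcal N(G)$.

Let $b\widehat G$ be the compact group of all characters of $G$, continuous or not, with the topology of pointwise convergence. It contains $\widehat G$ as a dense subgroup (Section 1.8 in \cite{r}). For $\varphi\in\triangle(M(G))$ the function $x\mapsto\varphi(\delta_x)$ belongs to $b\widehat G$. Approximating it on finite sets by continuous characters gives a standard fact.
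\begin{fact}\label{disc}
$M_d(G)\subset\mathcal N(G)$.
\end{fact}
Not every measure has a natural spectrum. This goes back to N. Wiener and H.~R. Pitt \cite{wp} and Yu.~A. \v Sreider \cite{sr}, and is due to J.~H. Williamson \cite{wil} for general groups. A short proof was given by C.~C. Graham \cite{graham}.
\begin{thm}[Wiener--Pitt phenomenon]\label{wp}
There is a non-invertible $\omega_0\in M(G)$ with $\inf_{\widehat G}|\widehat{\omega_0}|>0$.
\end{thm}
Fix $\varphi_0\in\triangle(M(G))$ with $\varphi_0(\omega_0)=0$ and put $\omega:=c\,\omega_0\ast\widetilde{\omega_0}-\delta_0$. For sufficiently large $c>0$ we have
\begin{equation}\label{omega}
\widehat\omega\geq0\quad\text{and}\quad\varphi_0(\omega)=-1.
\end{equation}
We will use Theorem \ref{wp} only in this form.

Zafran \cite{Zafran}, O. Hatori \cite{h}, and Hatori and E. Sato \cite{hs} showed that $\mathcal N(G)$ is not closed under addition, that is, $\mathcal S(G)\neq\mathcal N(G)$. The main result of \cite{ow2} identifies $\mathcal S(G)$ in two cases.
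\begin{thm}[Ohrysko, Wojciechowski]\label{old}
On the circle group, $\mathcal S(\mathbb T)=M_{00}(\mathbb T)\oplus\lin(\delta_0)$. If $\widehat G$ is connected (equivalently, $G=\mathbb R^n\times D$ with $D$ discrete and torsion-free), then $\mathcal S(G)=\lin(\delta_0)$.
\end{thm}
The proof in \cite{ow2} treats the two cases separately. It relies on the structure of $\mathcal S(G)$ as a Banach $\ast$-algebra and an $L$-space, the idempotent theorems of Cohen and \v Silov, Helson sets, Janiszewski's theorem on continua, and F. Parreau's measures with real non-natural spectra \cite{p}. The authors conjecture that the first formula holds for all compact groups and the second for all non-compact ones.

We prove this conjecture (Theorem \ref{main}), and with it Theorem \ref{old}, without these tools. The idea is as follows. The transform of the exponential of a measure stays away from $0$, so its range has a hole. Using \eqref{omega} we put a point of the spectrum in this hole and obtain a measure $\nu\notin\mathcal N(G)$. Suppose now that $\widehat\mu$ is close to two different numbers on two infinite open sets. Subtracting $\mu$ then moves the hole to two different places, and we arrange that the values taken on each set cover the hole left by the other. This gives $\nu-\mu\in\mathcal N(G)$, which is impossible for $\mu\in\mathcal S(G)$.

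Covering the non-natural part of a spectrum by a disc of Fourier--Stieltjes values is a device of Hatori and Sato \cite{h,hs}, also used in Sections 2 and 3 of \cite{ow2}. What we add is the moving hole. Section \ref{sdisc} is a variant of the classical constructions of interpolation sets (compare \cite{hrn} and Chapter 5 of \cite{r}). The result of Section \ref{szero} is known from \cite{Zafran,ow,ow2}; we reprove it by Zafran's method of isolated spectral points.

\section{Measures in $M_0$ on compact groups}\label{szero}
In this section $G$ is compact, with normalized Haar measure $m$. For $\gamma\in\widehat G$ and $\nu\in M(G)$ we have $\nu\ast(\gamma m)=\widehat\nu(\gamma)\,\gamma m$. So $\gamma$ is the only $\varphi\in\triangle(M(G))$ with $\varphi(\gamma m)\neq0$. It follows that every $\varphi\notin\widehat G$ annihilates the trigonometric polynomials, and that the points of $\widehat G$ are isolated in $\triangle(M(G))$. In particular $M_{00}(G)\subset M_0(G)$: for $\mu\in M_{00}(G)$ and $\varepsilon>0$, the compact set $\{\varphi:|\varphi(\mu)|\geq\varepsilon\}$ consists of isolated points and so is finite.
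\begin{lem}\label{inf}
If $\nu\in\mathcal N(G)$ and $\varphi\in\triangle(M(G))\setminus\widehat G$, then $\widehat\nu(\gamma_n)\to\varphi(\nu)$ for some sequence of distinct $\gamma_n\in\widehat G$.
\end{lem}
\begin{proof}
Otherwise some neighborhood of $z:=\varphi(\nu)$ contains $\widehat\nu(\gamma)$ for only finitely many $\gamma$. Then $z$ is an isolated point of $\sigma(\nu)=\overline{\widehat\nu(\widehat G)}$. Let $f$ be $1$ near $z$ and $0$ near the rest of $\sigma(\nu)$. The measure $f(\nu)$ given by the holomorphic functional calculus has a finitely supported transform, so it is a trigonometric polynomial. This contradicts $\varphi(f(\nu))=f(z)=1$.
\end{proof}
\begin{prop}\label{zero}
If $G$ is compact, then $\mathcal S(G)\cap M_0(G)=M_{00}(G)$.
\end{prop}
\begin{proof}
By Lemma \ref{inf}, $\mathcal S(G)\cap M_0(G)\subset\mathcal N(G)\cap M_0(G)\subset M_{00}(G)$. Conversely, let $\mu\in M_{00}(G)\subset M_0(G)$, $\nu\in\mathcal N(G)$ and $\varphi\notin\widehat G$. For the sequence from Lemma \ref{inf} we have $\widehat\mu(\gamma_n)+\widehat\nu(\gamma_n)\to\varphi(\nu)=\varphi(\mu+\nu)$. Thus $\mu+\nu\in\mathcal N(G)$.
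\end{proof}

\section{Discrete measures with prescribed Fourier--Stieltjes values}\label{sdisc}
From now on $G$ may be compact or not. This section constructs the discrete measures needed to fill a disc. Spectrally reasonable measures play no role in it.
\begin{de}
A subset of $\widehat G$ is large if it is open and infinite. Let $E$ be large and let $u$ be a continuous map from $\widehat G$ to a compact space. A point $a$ is a cluster value of $u$ on $E$ if $E\cap u^{-1}(V)$ is large for every open $V\ni a$.
\end{de}
Cluster values always exist, since otherwise compactness would make $E$ finite. In particular, for $\mu\in M(G)$ every large set has large subsets $A$ with $\diam\widehat\mu(A)$ as small as we wish. If $G$ is not compact, then $\widehat G$ has no isolated points, so every non-empty open set is large.
\begin{lem}\label{split}
There is an absolute constant $C$ with the following property. For every $\varphi\in\triangle(M(G))$ and every finite family $\mathcal E$ of large sets there are $\kappa,\lambda\in M_d(G)$ of norm at most $C$ such that:
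\begin{enumerate}
\item $\kappa\ast\lambda=0$, $\widehat\kappa\geq0$ and $\varphi(\kappa)=1$;
\item each $E\in\mathcal E$ has a large subset on which $(\widehat\kappa,\widehat\lambda)=(1,0)$ and a large subset on which $(\widehat\kappa,\widehat\lambda)=(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first find $x\in G$ such that $\re\varphi(\delta_x)>\frac23$ and the open sets
\[
E^+_x:=\{\gamma\in E:\re\gamma(x)>\tfrac23\},\qquad E^-_x:=\{\gamma\in E:\re\gamma(x)<\tfrac13\}
\]
are infinite for all $E\in\mathcal E$. Let $\chi_E$ be a cluster value on $E$ of the inclusion $\widehat G\to b\widehat G$, and put
\[
B:=\{x\in G:\re\varphi(\delta_x)>\tfrac23\text{ and }\re\chi_E(x)>\tfrac23\text{ for all }E\in\mathcal E\}.
\]
For $x\in B$ every $E^+_x$ is infinite. The set $B$ is the preimage of a neighborhood of the identity under a homomorphism from $G$ to a finite-dimensional torus. The image is totally bounded, so finitely many translates of $B$ cover $G$. Next we show that each set $Z_E:=\{x\in G:E^-_x\text{ is finite}\}$ is small.

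If $G$ is compact, take distinct $\gamma_1,\gamma_2,\ldots\in E$. Then $Z_E$ is covered by the closed sets $X_N:=\{x:\re\gamma_n(x)\geq\frac13\text{ for all }n\geq N\}$. For $n\geq N$ we have $\frac13m(X_N)\leq\re\int_{X_N}\gamma_n\,dm$, and this tends to $0$ by the Riemann--Lebesgue lemma. So $Z_E$ is a null set.

If $G$ is not compact, take a compact $K\subset E$ of Haar measure $|K|>0$. For $x\in Z_E$ the set $E^-_x$ is empty, so $\re\int_K\gamma(x)\,d\gamma\geq\frac13|K|$. By the Riemann--Lebesgue lemma, $Z_E$ is relatively compact.

In both cases finitely many translates of $\bigcup_{E\in\mathcal E}Z_E$ cannot cover $G$. Hence some $x\in B$ lies outside this union, as required.

Now fix a smooth $h:\mathbb R\to[0,1]$ with $h(t)=0$ for $t\leq\frac12$ and $h(t)=1$ for $t\geq\frac23$. On the circle $|w|=1$ we have absolutely convergent Fourier series $h(\re w)=\sum b_nw^n$ and $h(1-\re w)=\sum c_nw^n$. Put
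\[
\kappa:=\sum_{n\in\mathbb Z}b_n\delta_{nx},\qquad\lambda:=\sum_{n\in\mathbb Z}c_n\delta_{nx},\qquad C:=\sum_{n\in\mathbb Z}(|b_n|+|c_n|).
\]
Then $\varphi(\kappa)=h(\re\varphi(\delta_x))=1$, $\widehat\kappa(\gamma)=h(\re\gamma(x))$ and $\widehat\lambda(\gamma)=h(1-\re\gamma(x))$. Since $h(t)h(1-t)=0$ for all $t$, we get $\kappa\ast\lambda=0$. The sets $E^+_x$ and $E^-_x$ give the second assertion.
\end{proof}
Iterating this lemma produces a measure whose transform runs through all expansions in base $\frac43$ with digits $\pm1\pm i$. Such expansions are redundant enough to reach a target which itself varies with $\widehat\mu$.
\begin{lem}\label{fill}
Let $\mu\in M(G)$, let $E_1,E_2$ be large sets and let $L>0$. There is $\rho\in M_d(G)$ such that $\inf_{E_j}|\widehat\rho-F|=0$ for $j=1,2$ and for every function $F:E_j\to\mathbb C$ satisfying
\begin{equation}\label{lip}
|F(\gamma)|\leq L,\qquad|F(\gamma)-F(\gamma')|\leq|\widehat\mu(\gamma)-\widehat\mu(\gamma')|\qquad(\gamma,\gamma'\in E_j).
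\end{equation}
\end{lem}
\begin{proof}
Put $t_n:=L(\frac34)^n$ and call the four numbers $\pm1\pm i$ digits. We construct finite families $\mathcal E_n$ of large sets with $\diam\widehat\mu(A)\leq t_n/2$ for $A\in\mathcal E_n$. Let $\mathcal E_0$ consist of one such subset of $E_1$ and one of $E_2$. Given $\mathcal E_n$, apply Lemma \ref{split} to it (with any $\varphi$) to get $\kappa,\lambda$. Apply it again to the family of the resulting subsets to get $\kappa',\lambda'$. The discrete measure
\[
\xi_n:=(\kappa-\lambda)+i(\kappa'-\lambda')
\]
has norm at most $4C$. For each $A\in\mathcal E_n$ and each digit $d$, we have $\widehat{\xi_n}=d$ on some large subset of $A$. We shrink these subsets to meet the diameter condition and let them form $\mathcal E_{n+1}$. Finally, put $\rho:=\sum_{n\geq0}t_n\xi_n$.

Let $F:E_j\to\mathbb C$ satisfy \eqref{lip}. Let $Q$ be the closed square whose vertices are the digits, so that $2Q$ is the union of the four squares $d+Q$. We choose digits $d_n$ and sets $E_j\supset A_0\supset A_1\supset\cdots$ such that $A_n\in\mathcal E_n$, $\widehat{\xi_n}=d_n$ on $A_{n+1}$, and
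\begin{equation}\label{rest}
F_n:=F-\sum_{k<n}t_kd_k\quad\text{maps $A_n$ into }2t_nQ.
\end{equation}
For $n=0$ this holds because $|F|\leq t_0$. Assume \eqref{rest} for $n$. Pick $\gamma\in A_n$ and a digit $d_n$ with $F_n(\gamma)-t_nd_n\in t_nQ$. Since $\diam F(A_n)\leq t_n/2$, the function $F_{n+1}$ maps all of $A_n$ into $\frac32t_nQ=2t_{n+1}Q$. To complete the step, take $A_{n+1}\in\mathcal E_{n+1}$ inside $A_n$ on which $\widehat{\xi_n}=d_n$.

On the non-empty set $A_n$ we have $\widehat\rho-F=\sum_{k\geq n}t_k\widehat{\xi_k}-F_n$. Hence $|\widehat\rho-F|\leq(16C+3)t_n$ there, and $t_n\to0$.
\end{proof}

\section{The characterization}
We now carry out the plan from the Introduction. The main theorem will follow at once from the next statement.
\begin{prop}\label{one}
If $\mu\in\mathcal S(G)$, then $\widehat\mu$ has only one cluster value on $\widehat G$.
\end{prop}
\begin{proof}
Suppose that $a_1\neq a_2$ are cluster values. After multiplying $\mu$ by a constant we may assume $|a_1-a_2|=4$. Let $\omega$ and $\varphi_0$ be as in \eqref{omega}. Apply Lemma \ref{split} to $\varphi_0$ and the two large sets $\{\gamma:|\widehat\mu(\gamma)-a_j|<1\}$. We obtain $\kappa,\lambda$ and large sets $E_1,E_2$ such that
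\begin{equation}\label{onE}
|\widehat\mu-a_j|<1,\qquad\widehat\kappa=0,\qquad\widehat\lambda=1\qquad\text{on }E_j.
\end{equation}
Put $R:=1+\|\kappa\ast\omega\|+\|\mu\|$ and $L:=\log(2R)+\pi+1$. Take $\rho$ from Lemma \ref{fill} and define
\[
\tau:=\exp(\lambda\ast\rho)\in M_d(G),\qquad\nu:=\tau+\kappa\ast\omega.
\]
As $\kappa\ast\lambda=0$, every $\varphi\in\triangle(M(G))$ is of one of two types:
\begin{itemize}
\item[(a)] $\varphi(\lambda)\neq0$, and then $\varphi(\kappa)=0$ and $\varphi(\nu)=\varphi(\tau)$;
\item[(b)] $\varphi(\lambda)=0$, and then $\varphi(\tau)=1$ and $\varphi(\nu)=1+\varphi(\kappa)\varphi(\omega)$.
\end{itemize}
Since $\varphi_0(\kappa)=1$, the functional $\varphi_0$ is of type (b) and $\varphi_0(\nu)=0$. On the other hand, for $\gamma\in\widehat G$ we have $|\widehat\nu(\gamma)|\geq e^{-\|\lambda\ast\rho\|}$ in type (a) and $\widehat\nu(\gamma)\geq1$ in type (b). Therefore $\nu\notin\mathcal N(G)$.

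We will show that $\nu-\mu\in\mathcal N(G)$. As $\mu\in\mathcal S(G)$, this gives $\nu\in\mathcal N(G)$, a contradiction. So let $z\in\sigma(\nu-\mu)$. We need $\gamma_n\in\widehat G$ with $(\widehat\nu-\widehat\mu)(\gamma_n)\to z$.

\smallskip
\noindent\underline{Case 1}: $|z|>R$.
The Gelfand transforms of $\nu-\mu$ and $\tau-\mu$ agree at functionals of type (a), and both have modulus at most $R$ at functionals of type (b). So they agree wherever either of them has modulus greater than $R$. In particular $z\in\sigma(\tau-\mu)$. Now $\tau\in\mathcal N(G)$ by Fact \ref{disc} and $-\mu\in\mathcal S(G)$, so $\tau-\mu\in\mathcal N(G)$. Hence $(\widehat\tau-\widehat\mu)(\gamma_n)\to z$ for some $\gamma_n\in\widehat G$. For large $n$ these values have modulus greater than $R$, so they equal $(\widehat\nu-\widehat\mu)(\gamma_n)$.

\smallskip
\noindent\underline{Case 2}: $|z|\leq R$.
Since $|a_1-a_2|=4$ and $|a_1|,|a_2|\leq R$, there is $j$ with $2\leq|z+a_j|\leq2R$. On the disc $|w-a_j|<1$ we have $|z+w|>1$. Let $\ell(w)$ be a holomorphic branch of $\log(z+w)$ on this disc with $|\operatorname{Im}\ell(a_j)|\leq\pi$. Then $|\ell'|<1$, so $\ell$ is $1$-Lipschitz and $|\ell|\leq L$. Thus $F:=\ell\circ\widehat\mu$ satisfies \eqref{lip} on $E_j$. By Lemma \ref{fill} there are $\gamma_n\in E_j$ with $\varepsilon_n:=\widehat\rho(\gamma_n)-F(\gamma_n)\to0$. By \eqref{onE} we have $\widehat\nu=e^{\widehat\rho}$ on $E_j$. As $\widehat\mu$ is bounded,
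\[
(\widehat\nu-\widehat\mu)(\gamma_n)=e^{\varepsilon_n}\bigl(z+\widehat\mu(\gamma_n)\bigr)-\widehat\mu(\gamma_n)\longrightarrow z.\qedhere
\]
\end{proof}
\begin{thm}\label{main}
Let $G$ be any non-discrete locally compact Abelian group. Then
\[
\mathcal S(G)=\begin{cases}M_{00}(G)\oplus\lin(\delta_0)&\text{if $G$ is compact},\\ \lin(\delta_0)&\text{if $G$ is not compact}.\end{cases}
\]
\end{thm}
\begin{proof}
The right-hand side lies in $\mathcal S(G)$ by Proposition \ref{zero}, because $\mathcal S(G)$ is a linear space containing $\delta_0$. The sum is direct since $\delta_0\notin M_0(G)$.

Let $\mu\in\mathcal S(G)$ and let $a$ be the cluster value of $\widehat\mu$ on $\widehat G$. For $\varepsilon>0$ consider the open set $U_\varepsilon:=\{\gamma:|\widehat\mu(\gamma)-a|>\varepsilon\}$. If it were infinite, $\widehat\mu$ would have a cluster value $a'$ on $U_\varepsilon$, and hence on $\widehat G$, with $|a'-a|\geq\varepsilon$. By Proposition \ref{one}, every $U_\varepsilon$ is therefore finite. If $G$ is not compact, every $U_\varepsilon$ is then empty, so $\mu=a\delta_0$. If $G$ is compact, we get $\mu-a\delta_0\in\mathcal S(G)\cap M_0(G)=M_{00}(G)$.
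\end{proof}

\section{Concluding remarks}
Theorem \ref{main} contains both parts of Theorem \ref{old}, because an infinite connected $\widehat G$ is not discrete and so $G$ is then not compact. It also covers the groups of $p$-adic integers, which are singled out in \cite{ow2} as lying outside the method of that paper.

The use of Theorem \ref{wp} cannot be avoided, in the sense that Theorem \ref{main} implies it: if every measure had a natural spectrum, every measure would be spectrally reasonable. This is exactly what happens on discrete groups.

\end{document}
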